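# A short proof of the skew-product representation of multidimensional Dunkl processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chybiryakov's theorem that a Dunkl process with multiplicities at least 1/2 is obtained from its radial part by adding the jumps one root at a time. All the intermediate processes are built over a single radial path by thinning Poisson measures. Given this path, they are Markov chains on the finite reflection group. No uniqueness theorem for martingale problems is needed.

**Résumé.** Nous donnons une preuve courte du théorème de Chybiryakov selon lequel un processus de Dunkl de multiplicités au moins 1/2 s'obtient à partir de sa partie radiale en ajoutant les sauts racine par racine. Tous les processus intermédiaires sont construits au-dessus d'une même trajectoire radiale. Conditionnellement à celle-ci, ce sont des chaînes de Markov sur le groupe de réflexions.

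## 1. Introduction

Dunkl processes go back to Rösler [13] and to Rösler and Voit [14]. They diffuse inside the Weyl chambers and jump between them by reflections. Their projection on one chamber, called the radial part, is continuous. In dimension 1, Gallardo and Yor [8] recovered the process from its radial part and a Poisson process. Chybiryakov ([4], Theorem 19) extended this to all root systems, for multiplicities at least 1/2. In his theorem each root is added by a time-change, an insertion of reflections at Poisson times, and the inverse time-change.

The proof in [4] first constructs two kinds of harmonic functions to keep the radial part away from the walls. It then establishes uniqueness for a family of martingale problems, and proceeds by induction on the roots using a perturbation theorem from [7]. At each step it must show that the inverse time-change does not explode, and identify the resulting process by uniqueness.

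Schapira [15] adapted the representation to Heckman–Opdam processes, and Demni [5] shortened the study of the radial equation. Closest to our point of view are Chapon [3] and Andraus [1], who write the process as a group-valued jump process acting on the radial part. The first treats an affine root system of rank one by the perturbation method of [7]. The second recasts the result of [4] for multiplicities greater than 1/2. Neither gives a new proof of the root-by-root decomposition.

We prove the whole theorem by fixing the radial path first. On bounded time intervals this path stays away from the walls, so what remains is a Markov chain on a finite group with bounded rates, and nothing can explode. The generators then come from Itô's formula. The recursion comes from looking at the first jump in the new direction. The explicit formula for symmetric steps comes from comparing two lists of rates.

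The tools are classical. Thinning is due to Lewis and Shedler [11], and its use with Poisson measures is standard for point processes [2] and switching diffusions [16]. We keep the radial part off the walls by Khasminskii's test [10], with a logarithmic function of the kind used for Dyson's Brownian motion in [12]. Lemma 3 is an identity of Dunkl [6], which we reprove. Apart from textbook stochastic calculus [9], the only result we assume is that the Dunkl semigroup solves the Dunkl heat equation. No result of [4] is used.

Sections 2 and 3 fix the notation and recall the Dunkl process. Section 4 treats the radial equation. Section 5 contains the construction, the theorem (Theorem 6) and its proof. We end by showing that the symmetry condition in the theorem is also necessary.

## 2. Notations

For an open set $O\subset\mathbb R^n$, let $\mathbf C_K^\infty(O)$ be the space of smooth functions with compact support in $O$. A Markov process $Y$ has *extended generator* $\mathcal G$ on this space if
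$$u(Y_t)-u(Y_0)-\int_0^t\mathcal Gu(Y_s)\,ds$$
is a martingale for every $u\in\mathbf C_K^\infty(O)$ and every starting point.

Let $B$ be a Brownian motion in $\mathbb R^n$, and let $\Pi_1,\dots,\Pi_m$ be Poisson random measures on $(0,\infty)^2$ with intensity $dt\,dv$, all independent. Write $\Pi=(\Pi_1,\dots,\Pi_m)$, and let $(\mathcal F_t)$ be the usual filtration of $(B,\Pi)$. Almost surely, no two points of these measures have the same time coordinate. If $S$ is a finite stopping time, then $B_{S+\cdot}-B_S$ and the measures shifted in time by $S$ form a copy of $(B,\Pi)$ independent of $\mathcal F_S$.

A jump process on a countable set has *rates* $q_t(a,a')$ if the following holds. Given its past at a time $s$ when it starts at or enters the state $a$, its next jump occurs in $dt$ and leads to $a'$ with probability
$$q_t(a,a')\exp\Big(-\int_s^t\sum_{a''\ne a}q_{t'}(a,a'')\,dt'\Big)\,dt .$$
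When the jumps do not accumulate, the rates and the initial state determine the law. A move made at the points $(t,v)$ of $\Pi_j$ with $v\le q_t$ has rate $q_t$.

## 3. Preliminaries

Let $R\subset\mathbb R^n$ be a reduced root system with $\alpha\cdot\alpha=2$ for all $\alpha\in R$. The reflections $\sigma_\alpha y=y-(\alpha\cdot y)\alpha$ preserve $R$ and generate a finite group $W$. Let $H_\alpha=\alpha^\perp$ and $E=\mathbb R^n\setminus\bigcup_\alpha H_\alpha$. The Weyl chambers are the connected components of $E$.

Enumerate a positive subsystem in any order, $R_+=\{\alpha_1,\dots,\alpha_m\}$, and put
$$\sigma_j=\sigma_{\alpha_j},\qquad R^i=\{\pm\alpha_1,\dots,\pm\alpha_i\},\qquad R^0=\emptyset .$$
For $y\in E$, the point $\sigma_\alpha y$ determines $\pm\alpha$. So the direction of a jump can be read from the path.

Throughout, $k:R\to[\frac12,\infty)$ is $W$-invariant and $\gamma=\sum_{\alpha\in R_+}k(\alpha)$. For $y\in E$ set
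$$b(y)=\sum_{\alpha\in R_+}\frac{k(\alpha)\,\alpha}{\alpha\cdot y},\qquad r_j(y)=\frac{k(\alpha_j)}{(\alpha_j\cdot y)^2},$$
and, for $i=0,\dots,m$,
$$\mathcal G^iu(y)=\frac12\Delta u(y)+b(y)\cdot\nabla u(y)+\sum_{j\le i}r_j(y)\big(u(\sigma_jy)-u(y)\big).\tag{1}$$
The terms of $b$ are even in $\alpha$, and $W$ permutes the pairs $\pm\alpha$. Hence
$$b(wy)=w\,b(y),\qquad w\in W.\tag{2}$$

The operator $\mathcal G^m$ is half the Dunkl Laplacian. The *Dunkl process* $X$ is the càdlàg Markov process whose semigroup $(P_t)$ is the associated heat semigroup [13, 14]. We need one property of it.

**Theorem 1** ([13], Section 4). *For $f\in\mathbf C_K^\infty(\mathbb R^n)$, the function $(t,y)\mapsto P_tf(y)$ is bounded and continuous on $[0,\infty)\times\mathbb R^n$, with $P_0f=f$. For $t>0$ it is of class $\mathbf C^2$ and satisfies $\partial_tP_tf=\mathcal G^mP_tf$ on $E$.*

Let $X_0=x\in E$, and let $C$ be the chamber containing $x$. The *radial part* $X^W_t$ is the unique point of $\overline C$ in the $W$-orbit of $X_t$. As in the proof in [4], the radial part is thus taken in the chamber of the starting point.

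## 4. Study of the radial equation

**Proposition 2.** *For every $y\in E$, the equation*
$$Z_t=y+B_t+\int_0^tb(Z_s)\,ds\tag{3}$$
*has a.s. a unique $E$-valued solution on $[0,\infty)$. In particular, $Z$ stays in the chamber of $y$. Moreover,*
$$\int_0^\infty\|Z_s\|^{-2}\,ds=\infty\quad\text{a.s.}\tag{4}$$

The proof uses the following identity.

**Lemma 3.** *For $y\in E$,*
$$F(y):=\sum_{\alpha,\beta\in R_+,\ \alpha\ne\beta}\frac{k(\beta)\,\alpha\cdot\beta}{(\alpha\cdot y)(\beta\cdot y)}=0 .$$

**Proof.** Each term is even in $\alpha$ and in $\beta$, so $F$ is $W$-invariant. Let $h(y)=\prod_{\alpha\in R_+}\alpha\cdot y$. A reflection $\sigma_\alpha$ permutes the factors up to sign, so $h\circ\sigma_\alpha=\pm h$. The sign is minus, because $h$ changes sign across a generic point of $H_\alpha$.

Thus the polynomial $hF$ is odd under every $\sigma_\alpha$, and vanishes on every $H_\alpha$. It is therefore divisible by $h$. Since its degree is less than that of $h$, it is zero. $\square$

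**Proof of Proposition 2.** The drift $b$ is smooth on $E$. For each path of $B$, Picard iteration gives a unique maximal solution on an interval $[0,\zeta)$. This solution is adapted and measurable in $(y,B)$, and it leaves every compact subset of $E$ if $\zeta<\infty$. Put
$$V(y)=\|y\|^2-\sum_{\alpha\in R_+}\log|\alpha\cdot y| .$$
This function is $W$-invariant and bounded below by a constant $-c$. Its sublevel sets are compact subsets of $E$. Direct differentiation and Lemma 3 give
$$\mathcal G^0V(y)=n+2\gamma-\sum_{\alpha\in R_+}\frac{2k(\alpha)-1}{(\alpha\cdot y)^2}-F(y)\le n+2\gamma .$$
For $L>V(y)$, let $\zeta_L=\inf\{t<\zeta: V(Z_t)\ge L\}$. By Itô's formula,
$$(L+c)\,\mathbb P(\zeta_L\le t)\le\mathbb E\big[V(Z_{t\wedge\zeta_L})+c\big]\le V(y)+c+(n+2\gamma)t .$$
Letting $L\to\infty$ shows that $\zeta_L\uparrow\infty$ and $\zeta=\infty$ a.s.

Since $b(y)\cdot y=\gamma$, Itô's formula also gives
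$$\log\|Z_t\|=\log\|y\|+M_t+\Big(\frac n2+\gamma-1\Big)\langle M\rangle_t,\qquad\langle M\rangle_t=\int_0^t\|Z_s\|^{-2}\,ds,$$
where $M$ is a continuous local martingale. On the event $\{\langle M\rangle_\infty<\infty\}$, $M$ converges a.s. Then $\|Z_t\|$ has a finite limit, which forces $\langle M\rangle_\infty=\infty$. So this event is null. $\square$

## 5. Skew-product decomposition of the jumps

We first recall the operation $*_\alpha$ of [4], which comes from [7].

**Definition 4.** Let $U$ be a càdlàg process in $E$, with law $Q_y$ when started at $y$. Fix $\alpha\in R$, $\lambda>0$ and $x\in E$. Choose pairs $(U^l,\Delta_l)$, $l\ge1$, successively. Given the preceding pairs, $(U^l,\Delta_l)$ has law $Q_{y_l}\otimes\mathrm{Exp}(\lambda)$, where
$$y_1=x,\qquad y_{l+1}=\sigma_\alpha U^l_{\Delta_l}.$$
With $T_0=0$ and $T_l=\Delta_1+\dots+\Delta_l$, put
$$N_t=l,\qquad (U*_\alpha N)_t=U^{l+1}_{t-T_l}\qquad\text{for }T_l\le t<T_{l+1}.$$

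Then $N$ is a Poisson process with intensity $\lambda$. We write $\Xi=U*_\alpha N$ whenever $(\Xi,N)$ has the joint law just described. The parts of the $U^l$ after $\Delta_l$ are never used, and can always be sampled on an enlarged probability space.

We now construct all the processes at once. Let $y\in E$, and let $Z$ solve (3). For $i=0,\dots,m$ put
$$Y^i_t=w^i_tZ_t ,$$
where $w^i$ is the right-continuous, piecewise constant process in $W$ which starts at the identity and jumps by the rule
$$w^i_t=\sigma_jw^i_{t-}\quad\text{if } j\le i\text{ and }\Pi_j\text{ has a point }(t,v)\text{ with }v\le r_j(w^i_{t-}Z_t).\tag{5}$$

This rule defines $w^i$ for all times. Indeed, by Proposition 2, the finitely many continuous functions $t\mapsto r_j(wZ_t)$, $j\le m$, $w\in W$, are bounded on each bounded interval. So only finitely many Poisson points can matter there, and we examine them in chronological order. Note that $Y^0=Z$.

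**Lemma 5.** *For $i=0,\dots,m$ and every starting point $y\in E$, the following hold.*

(a) *For each $\alpha\in R$, the map $t\mapsto\int_0^t(\alpha\cdot Y^i_s)^{-2}\,ds$ is a.s. an increasing homeomorphism of $[0,\infty)$.*

(b) *$Y^i$ is a time-homogeneous strong Markov process with respect to $(\mathcal F_t)$.*

(c) *If $u\in\mathbf C^{1,2}([0,t_0]\times E)$, then*
$$M^u_t=u(t,Y^i_t)-u(0,y)-\int_0^t(\partial_s+\mathcal G^i)u(s,Y^i_s)\,ds,\qquad t\le t_0,$$
*is a local martingale.*

**Proof.** We omit the superscript $i$ on $Y$ and $w$.

(a) The integrand is locally bounded, as we have just seen. It is at least $\frac12\|Z_s\|^{-2}$, so (4) applies.

(b) Let $S$ be a finite stopping time. By (2), the process $Z'_t=w_SZ_{S+t}$ solves (3) with starting point $Y_S$ and driving path $B'_t=w_S(B_{S+t}-B_S)$. The process $w'_t=w_{S+t}w_S^{-1}$ obeys (5) with $Z'$ and the shifted measures $\Pi'$.

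Hence $Y_{S+\cdot}=w'Z'$ is built from $(Y_S,B',\Pi')$ exactly as $Y$ is built from $(y,B,\Pi)$. Since $w_S$ is orthogonal and $\mathcal F_S$-measurable, $(B',\Pi')$ is a copy of $(B,\Pi)$ independent of $\mathcal F_S$.

(c) Between jumps, (2) gives $dY_t=w_t\,dB_t+b(Y_t)\,dt$, with $w_t$ orthogonal. Applying Itô's formula between jumps and adding the jumps, we get
$$
\begin{aligned}
M^u_t={}&\int_0^t\nabla u(s,Y_s)\cdot w_s\,dB_s\\
&+\sum_{j\le i}\int_0^t\!\!\int_0^\infty\big(u(s,\sigma_jY_{s-})-u(s,Y_{s-})\big)\mathbf 1_{\{v\le r_j(Y_{s-})\}}\big(\Pi_j(ds,dv)-ds\,dv\big).
\end{aligned}
$$
Up to time $\zeta_L$, the process $Y$ and its reflections stay in the compact set $\{V\le L\}$. So the right side stopped at $\zeta_L$ is a martingale, and $\zeta_L\uparrow\infty$. $\square$

For $i=1,\dots,m$ define
$$A^i_t=\int_0^t\frac{ds}{(\alpha_i\cdot Y^i_s)^2},\qquad\tau^i_t=\inf\{s\ge0:A^i_s>t\},$$
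$$\tilde A^{i-1}_t=\int_0^t\frac{ds}{(\alpha_i\cdot Y^{i-1}_s)^2},\qquad\tilde\tau^{i-1}_t=\inf\{s\ge0:\tilde A^{i-1}_s>t\}.$$

**Theorem 6** ([4], Theorem 19). *Suppose that $k(\alpha)\ge\frac12$ for all $\alpha\in R$. Let $X$ be the Dunkl process started at $x\in E$, and start $Y^0,\dots,Y^m$ at $x$.*

(i) *The pair $(Y^0,Y^m)$ has the law of $(X^W,X)$. For $i=1,\dots,m$, the variables $A^i_t$, $\tau^i_t$, $\tilde A^{i-1}_t$, $\tilde\tau^{i-1}_t$ are a.s. finite for all $t$, and there is a Poisson process $N^i$ with intensity $k(\alpha_i)$ such that*
$$Y^i_{\tau^i_\cdot}=Y^{i-1}_{\tilde\tau^{i-1}_\cdot}*_{\alpha_i}N^i .\tag{6}$$

(ii) *For $i=0,\dots,m$, $Y^i$ is a Markov process with extended generator $\mathcal G^i$ on $\mathbf C_K^\infty(E)$.*

(iii) *Suppose that, for some $i\ge1$,*
$$\sigma_i(R^{i-1})=R^{i-1}.\tag{7}$$
*Then $Y^i$ can be taken to be*
$$\hat Y_t=\sigma_i^{N(\tilde A^{i-1}_t)}\,Y^{i-1}_t,\tag{8}$$
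*where $N$ is a Poisson process with intensity $k(\alpha_i)$ independent of $Y^{i-1}$. That is, $(\hat Y,N)$ has the law of $(Y^i,N^i)$.*

**Remark 7.** In [4], the processes $Y^i$ are defined by the recursion (6), starting from $X^W$. The two formulations are equivalent. Indeed, $Y^i$ is a function of $\Xi=Y^i_{\tau^i_\cdot}$, because $\tau^i_t=\int_0^t(\alpha_i\cdot\Xi_s)^2\,ds$. Theorem 6 holds for every starting point, so it shows that each step of the recursion can be carried out for all times and produces a process with the law of our $Y^i$.

**Example 8.** Condition (7) always holds for $i=1$ and $i=m$. For $R=A_2$ and $i=2$ it fails in every enumeration, since $\sigma_2\alpha_1=\pm\alpha_3$. Proposition 9 below shows that (8) then fails too.

**Proof of Theorem 6.**

*Step 1: the generators and the clocks.* If $u\in\mathbf C_K^\infty(E)$, then $u$ and $\mathcal G^iu$ are bounded. So the local martingale of Lemma 5(c) is a martingale. With Lemma 5(b), this proves (ii). The finiteness assertions in (i) follow from Lemma 5(a).

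*Step 2: $Y^m$ is the Dunkl process.* Start $Y^m$ at any $y\in E$, and fix $t>0$ and $f\in\mathbf C_K^\infty(\mathbb R^n)$. By Theorem 1 and Lemma 5(c), the process $P_{t-s}f(Y^m_s)$, $0\le s<t$, is a bounded local martingale, hence a martingale. Almost surely there is no jump at time $t$, so letting $s\uparrow t$ gives
$$\mathbb E f(Y^m_t)=P_tf(y).$$
Thus $Y^m$ is a càdlàg Markov process with semigroup $(P_t)$. Started at $x$, it has the law of $X$. Its radial part is $Z=Y^0$, because $Z_t\in C$ and $Y^m_t=w^m_tZ_t$.

*Step 3: the recursion.* Fix $i\ge1$ and any starting point $y\in E$. Write $\sigma=\sigma_i$, $\lambda=k(\alpha_i)$ and $U=Y^{i-1}_{\tilde\tau^{i-1}_\cdot}$, and let $Q_y$ be the law of $U$. Put
$$K_t=\Pi_i\big(\{(s,v):s\le t,\ v\le r_i(Y^{i-1}_{s-})\}\big).$$
The region in braces has area $\lambda\tilde A^{i-1}_t$. It depends only on $(B,\Pi_1,\dots,\Pi_{i-1})$, which is independent of $\Pi_i$. Conditioning on these variables, we obtain
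$$K_t=N(\tilde A^{i-1}_t),\quad\text{with }N\text{ Poisson of intensity }\lambda\text{ and independent of }Y^{i-1}.\tag{9}$$

Let $S_1<S_2<\cdots$ be the times at which $Y^i$ jumps by $\sigma$. By (5), $S_1$ is the first jump time of $K$. Moreover $Y^i=Y^{i-1}$ on $[0,S_1)$ and $Y^i_{S_1}=\sigma Y^{i-1}_{S_1}$. In particular $A^i=\tilde A^{i-1}$ on $[0,S_1]$.

By (9), $S_1$ is finite and $\Delta_1:=A^i_{S_1}$ is the first jump time of $N$. So $(U,\Delta_1)$ has law $Q_y\otimes\mathrm{Exp}(\lambda)$, and
$$Y^i_{\tau^i_t}=U_t\quad(t<\Delta_1),\qquad Y^i_{\tau^i_{\Delta_1}}=\sigma U_{\Delta_1}.$$
This is the first piece in Definition 4.

Now apply the strong Markov property at $S_1,S_2,\dots$, and use the additivity of $A^i$. Given $\mathcal F_{S_l}$, the next piece, of length $\Delta_{l+1}=A^i_{S_{l+1}}-A^i_{S_l}$, has the same description with starting point $Y^i_{S_l}$. These are the successive conditional laws of Definition 4. Hence (6) holds with
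$$N^i_t=\#\{l\ge1:A^i_{S_l}\le t\},$$
and (i) is proved.

*Step 4: the explicit formula.* The law of $(\hat Y,N)$ does not depend on the choice of $N$, so we use the one in (9). Then $\hat Y=\hat wZ$ with $\hat w=\sigma^Kw^{i-1}$. Condition on $B$, so that $Z$ is fixed. The pair $(w^{i-1},K)$ is a jump process with the moves
$$(w,l)\to(\sigma_jw,l)\ \text{ at rate }r_j(wZ_t)\quad(j<i),\qquad (w,l)\to(w,l+1)\ \text{ at rate }r_i(wZ_t).$$

Fix a state $(w,l)$ and write $\hat w=\sigma^lw$. By (7), the relation $\sigma^l\alpha_j=\pm\alpha_{j'}$ defines a permutation $j\mapsto j'$ of $\{1,\dots,i-1\}$. For $j<i$, the invariance of $k$ gives
$$\sigma^l\sigma_jw=\sigma_{j'}\hat w,\qquad r_j(wZ_t)=r_{j'}(\hat wZ_t).$$
Since $\sigma\alpha_i=-\alpha_i$, we also have
$$\sigma^{l+1}w=\sigma_i\hat w,\qquad r_i(wZ_t)=r_i(\hat wZ_t).$$
So, whatever $l$ is, $\hat w$ moves to $\sigma_j\hat w$ at rate $r_j(\hat wZ_t)$ for each $j\le i$. By (5), these are the rates of $w^i$. Hence $\hat Y$ has the law of $Y^i$.

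Finally, the jumps of $\hat Y$ by $\sigma$ occur exactly at the jumps of $K$, and $(\alpha_i\cdot\hat Y)^2=(\alpha_i\cdot Y^{i-1})^2$. So $N$ is the same functional of $\hat Y$ as $N^i$ is of $Y^i$. This proves (iii). $\square$

The list of moves in Step 4 also gives a converse to (iii).

**Proposition 9.** *If the process (8) has the law of $Y^i$, then (7) holds.*

**Proof.** Let $j<i$. With positive probability, the first move of $(w^{i-1},K)$ increases $K$ and the second multiplies $w^{i-1}$ by $\sigma_j$. At the second move, $\hat Y$ is reflected along the root $\sigma_i\alpha_j$. The process $Y^i$ is reflected only along roots of $R^i$, so $\sigma_i\alpha_j\in R^i$. Since $\sigma_i\alpha_j\ne\pm\alpha_i$, this root belongs to $R^{i-1}$. $\square$

Only Step 2 uses the fact that the same function $k$ appears in the drift and in the jump rates. One may replace $k(\alpha_j)$ in $r_j$ by $k'(\alpha_j)$, for any $W$-invariant $k'\ge0$, with $Y^i=Y^{i-1}$ when $k'(\alpha_i)=0$. The same proof then constructs and decomposes the $(k,k')$-Dunkl processes considered at the end of [4].
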